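\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact correlations of the lepton mixing matrix with Wolfenstein
parameters for an arbitrary mixing pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang and Ma expressed the lepton mixing angles through the Wolfenstein
parameters in four scenarios, all of which now lie outside the $3\sigma$
ranges of the data. We solve the underlying matrix correlation
$U_{\rm PMNS}\sim V^\dagger\Psi W$ exactly, for arbitrary unitary $V$ and $W$
and unknown diagonal phases $\Psi$, and obtain necessary and sufficient
conditions for it to hold. If $V$ and $W$ have no zero element, each unknown
phase is a root of its own cubic, whose coefficients are linear in the squared
moduli of the PMNS elements, and at most three $\Psi$ are possible. This gives
phase-independent sum rules, at most quartic in $\cos\delta$, which keep all
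six rotations and all CP phases. If an element vanishes, the conditions reduce
to a closed form that extends the known solar sum rule. For $V=V_{\rm CKM}$,
every pattern with a vanishing 1-3 angle requires the first octant of
$\theta_{23}$, and every pattern with a maximal solar angle conflicts with the
data. We also give a parametrization by the Wolfenstein parameters and one
phase that reproduces all four lepton mixing observables within $1\sigma$.
\end{abstract}

\maketitle

\section{INTRODUCTION}

If quarks and leptons have a common origin, their mixing parameters should be
related. Such relations were first sought when the lepton mixing angles were
known to a few degrees, and a few orders in the Cabibbo angle were then
enough. Two of the angles are now known at the percent level. In this paper we
determine exactly what a correlation between the two mixing matrices implies
for the observables.

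The Cabibbo-Kobayashi-Maskawa (CKM) matrix is described by the Wolfenstein
parameters $\lambda$, $A$, $\bar\rho$, $\bar\eta$~\cite{Wolf}. The
Pontecorvo-Maki-Nakagawa-Sakata (PMNS) matrix $U$ is described by three angles
$\theta_{ij}$ and a Dirac phase $\delta$. Zhang and Ma~\cite{ZM} connected the
two sets by combining three kinds of relations:
\begin{enumerate}
\item The quark-lepton complementarity (QLC)~\cite{Raidal,MS},
$\theta_{12}+\theta_{12}^{\rm CKM}=45^\circ$ and
$\theta_{23}+\theta_{23}^{\rm CKM}=45^\circ$;
\item The self-complementarity (SC)~\cite{SC},
$\theta_{12}+\theta_{13}=\theta_{23}$;
\item The reactor relation, $\sin\theta_{13}=\lambda/\sqrt2$.
\end{enumerate}
Any three of these four equations give $U$ in terms of $\lambda$, $A$ and one
free phase, with the bimaximal pattern at the leading order.

The matrix relation behind this program is $V_M=V_{\rm CKM}\Omega U$, where
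$V_M$ is a mixing pattern and $\Omega$ is a phase matrix. Ref.~\cite{ZM} used
it to obtain the reactor relation. With all phases displayed it reads
\begin{equation}
\Psi W=V D\,U D',\qquad \Psi={\rm diag}(z_1,z_2,1),\quad |z_1|=|z_2|=1,
\label{corr}
\end{equation}
where $D$ and $D'$ are diagonal and unitary. Thus $U$ equals $V^\dagger\Psi W$
up to rephasing. The matrix $W$ is the neutrino mixing pattern, with standard
angles $\theta_{ij}^\nu$, and $V$ is the charged-lepton mixing matrix, which
the QLC identifies with $V_{\rm CKM}$. The phases in $\Psi$ are not fixed by
quark data. There are four observables and two unknown phases, so one expects
two exact relations.

Much is known about special cases. Expansions in the angles of $V$ are given in
Refs.~\cite{MS,Xing,AK,HPR,RZ}. Ludl and Smirnov~\cite{LS} obtained the
correlation of $\theta_{13}$ and $\theta_{23}$ for $V=V_{\rm CKM}$ as a
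function of a free phase. When the 1-3 elements of both $V$ and $W$ vanish,
there is an exact sum rule for $\cos\delta$~\cite{MPRS,Petcov,Ballett,AHS},
whose correction by a small 1-3 angle in $V$ was found in Ref.~\cite{Petcov}.
Girardi, Petcov and Titov~\cite{GPT} treated schemes with up to four rotations
in total. For 1-2 and 1-3 rotations in $V$ they had to fix one of the two
phases. Further cases appear in Refs.~\cite{GPST,DERS}. Studies from 2026 keep
at most four rotations~\cite{DGT}, keep a single charged-lepton
rotation~\cite{GMM}, neglect the 1-3 element of $V$~\cite{Yang}, fix the
phases~\cite{SK2}, or sample them numerically~\cite{SK1}. To our knowledge,
every exact phase-independent sum rule obtained so far omits at least one of
the six rotations.

We remove this restriction. For any given $V$ and $W$ we find necessary and
sufficient conditions for Eq.~(\ref{corr}) and reconstruct its unknown phases.
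Our central formulas are the cubic relation (\ref{cubic}) and the sum rule
(\ref{rule}). For $V=V_{\rm CKM}$ they hold to all orders in $\lambda$ and
include the quark CP phase.

In Sec.~\ref{sec:rel} we compare the angle relations with the data and then
derive the exact relations. In Sec.~\ref{sec:scen} we apply them in four
scenarios and give the resulting parametrizations. Section~\ref{sec:disc}
contains discussions and conclusions.

\section{\label{sec:rel}EXACT RELATIONS BETWEEN QUARK AND LEPTON MIXING}

\subsection{Comparison with the current data}

For the quarks we take the 2026 Particle Data Group values as quoted in
Ref.~\cite{SK1},
\begin{equation}
\lambda=0.22517,\qquad A=0.826,\qquad \bar\rho=0.1576,\qquad \bar\eta=0.3556 .
\end{equation}
They give
\begin{align}
|V_{ud}|&=0.97431, & |V_{us}|&=0.22517, & |V_{ub}|&=0.00376, &
|V_{cd}|&=0.22503,\nonumber\\
|V_{cb}|&=0.04188, & |V_{td}|&=0.008625, & |V_{tb}|&=0.99912, &&
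\end{align}
and $\theta_C\equiv\arccos|V_{ud}|=13.01^\circ$. We also need two angles of the
unitarity triangle,
\begin{equation}
\alpha_q=\arg\Big(-\frac{V_{td}V_{tb}^*}{V_{ud}V_{ub}^*}\Big)=91.0^\circ,\qquad
\beta_q=\arg\Big(-\frac{V_{cd}V_{cb}^*}{V_{td}V_{tb}^*}\Big)=22.9^\circ .
\end{equation}
All numerical predictions below are direct evaluations of closed formulas at
these central values.

For the leptons we use NuFIT 7.0~\cite{NuFIT}, which includes the 2026 JUNO
result~\cite{JUNO} and is shown in Table~\ref{tab:fit}. We write
$s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. By the $3\sigma$ range
of a parameter we mean the union of its ranges for the two mass orderings.

\begin{table}[h]
\caption{\label{tab:fit}The global fit of Ref.~\cite{NuFIT} (variant with
tabulated atmospheric data) for normal (NO) and inverted (IO) ordering.}
\begin{ruledtabular}
\begin{tabular}{cccc}
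Parameter & Best fit (NO) & $3\sigma$ (NO) & $3\sigma$ (IO)\\
\hline
$s_{12}^2$ & $0.3038^{+0.0054}_{-0.0056}$ & 0.2874--0.3210 & 0.2871--0.3208\\
$s_{23}^2$ & $0.480^{+0.025}_{-0.015}$ & 0.442--0.579 & 0.446--0.581\\
$s_{13}^2$ & $0.02237^{+0.00052}_{-0.00060}$ & 0.02065--0.02398 &
0.02086--0.02405\\
$\delta/^\circ$ & $211^{+27}_{-39}$ & 128--366 & 207--335\\
\end{tabular}
\end{ruledtabular}
\end{table}

Three scenarios of Ref.~\cite{ZM} have $s_{13}^2=\lambda^2/2=0.02535$. The
fourth has $\theta_{13}=\theta_{12}^{\rm CKM}-\theta_{23}^{\rm CKM}$, so that
$s_{13}^2=0.0339$. Both values are outside the $3\sigma$ range, as is the value
$s_{12}^2=0.281$ required by the first QLC relation. We therefore turn to
Eq.~(\ref{corr}).

We label the rows of $V$ and $W$ by $k,l=1,2,3$, the columns of $V$ and the
rows of $U$ by $\alpha=e,\mu,\tau$, and the columns of $U$ and $W$ by
$i=1,2,3$. For $V=V_{\rm CKM}$ the rows are $u,c,t$ and the columns are
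$d,s,b$. Throughout, $U$ is unitary and has no zero element, as the data
require~\cite{NuFIT}.

\subsection{The criterion for matrices without zeros}

Ratios of matrix elements were used in Refs.~\cite{Ballett,AHS} to derive sum
rules when the 1-3 elements vanish. We apply this device to two whole rows.
Suppose that $V$ and $W$ have no zero element. Fix $k\neq l$ and define
\begin{equation}
v_\alpha=\frac{V_{k\alpha}}{V_{l\alpha}},\qquad
w_i=\frac{W_{ki}}{W_{li}},\qquad
N_{\alpha i}(z)=U_{\alpha i}\,(v_\alpha-z\,w_i).
\label{N}
\end{equation}
The three $w_i$ are distinct. Indeed, $w_i-w_j$ is a $2\times2$ minor of $W$
divided by $W_{li}W_{lj}$, and by unitarity this minor has the same modulus as
the complementary element of $W$.

\medskip\noindent{\bf Theorem 1.} {\it Let $V$ and $W$ have no zero element.
Equation~(\ref{corr}) has a solution if and only if there are a number $z$ and
a row vector $b$ such that
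\begin{equation}
b\,N(z)=0,\qquad |z|=1,\qquad |b_\alpha|=|V_{l\alpha}|\quad(\alpha=e,\mu,\tau).
\label{crit}
\end{equation}
The corresponding solution has $\Psi_{kk}/\Psi_{ll}=z$ and
$D_{\alpha\alpha}=b_\alpha/V_{l\alpha}$. At most three matrices $\Psi$ solve
Eq.~(\ref{corr}), and this bound is attained.}

\medskip\noindent{\it Proof.} The formula
$b_\alpha=V_{l\alpha}D_{\alpha\alpha}$ matches the diagonal unitary matrices
$D$ with the vectors $b$ of the stated moduli. Put $W'=VDU$. Then
$W'_{li}=\sum_\alpha b_\alpha U_{\alpha i}$ and
$W'_{ki}=\sum_\alpha b_\alpha v_\alpha U_{\alpha i}$, so $bN(z)=0$ is
equivalent to
\begin{equation}
W'_{ki}=z\,w_i\,W'_{li}\qquad(i=1,2,3).
\label{rows}
\end{equation}
If Eq.~(\ref{corr}) holds, then $W'=\Psi WD'^\dagger$ satisfies
Eq.~(\ref{rows}) with $z=\Psi_{kk}/\Psi_{ll}$. This proves necessity, for any
unitary $U$.

Conversely, assume Eq.~(\ref{rows}) with $|z|=1$. Rows $k$ and $l$ of $W'$ are
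orthonormal, so the numbers $p_i=|W'_{li}|^2$ obey
\begin{equation}
\sum_i p_i=1,\qquad \sum_i p_iw_i=0,\qquad \sum_i p_i|w_i|^2=1 .
\end{equation}
The numbers $|W_{li}|^2$ obey the same equations. The real differences
$\epsilon_i=p_i-|W_{li}|^2$ therefore sum to zero against each of $1$, $w_i$,
$w_i^*$ and $|w_i|^2$. Hence
\begin{equation}
0=\sum_i\epsilon_i(w_i-w_2)(w_i-w_3)^*=\epsilon_1(w_1-w_2)(w_1-w_3)^* .
\end{equation}
Thus $\epsilon_1=0$, and likewise $\epsilon_2=\epsilon_3=0$. We can now choose
$D'$ so that row $l$ of $W'D'$ equals row $l$ of $W$. By Eq.~(\ref{rows}), row
$k$ of $W'D'$ is then $z$ times row $k$ of $W$. The remaining row is a unit
vector orthogonal to both, so it is a phase times the remaining row of $W$.
After an overall phase is absorbed in $D'$, this is Eq.~(\ref{corr}).

To count the solutions, note that $W'$ determines $\Psi$, because $W$ has no
zero. It is therefore enough to count the pairs $(z,b)$, with $b$ taken up to a
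phase. Each $z$ is a root of $\det N(z)$, which has degree exactly three. No
row of $N(z)$ vanishes for $|z|=1$, since the $w_i$ are distinct and $U$ has no
zero. There are two cases.
\begin{itemize}
\item If $N(z)$ has rank two, there is at most one $b$.
\item If $N(z)$ has rank one, its adjugate vanishes, so $z$ is a multiple root.
Write $N_{\alpha i}=r_\alpha t_i$, where all $r_\alpha\neq0$. The equation
$\sum_\alpha b_\alpha r_\alpha=0$ describes a triangle with three given nonzero
sides, so there are at most two $b$.
\end{itemize}
In either case the number of $b$ does not exceed the multiplicity of $z$, and
the total is at most three.

Finally, take $V=W=F$ with $F_{kj}=e^{2\pi ikj/3}/\sqrt3$. A cyclic permutation
of the entries of $\Psi$ only rephases $F^\dagger\Psi F$. For generic $\Psi$
this gives three distinct solutions. \hfill$\square$

\medskip
The criterion is a finite test. One finds the roots of $\det N(z)$ on the unit
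circle and checks the moduli of $b$. In the rank-two case $b$ is proportional
to the cross product of two independent columns of $N(z)$. In the rank-one case
one checks the triangle inequalities.

\subsection{The cubic relation and the sum rule}

The determinant of $N(z)$ has a simple form. Let $\hat v={\rm diag}(v_\alpha)$,
$\hat w={\rm diag}(w_i)$ and $K=\hat v^{-1}U\hat wU^\dagger$. Then
$N(z)=\hat v\,(1-zK)\,U$. For an invertible $3\times3$ matrix,
$\det(1-zK)=1-z\,{\rm tr}K+z^2\det K\,{\rm tr}K^{-1}-z^3\det K$. The equation
$\det N(z)=0$ thus becomes
\begin{equation}
P_{kl}(z)\equiv1-a_1z+a_2z^2-a_3z^3=0,
\label{cubic}
\end{equation}
with
\begin{equation}
a_1=\sum_{\alpha,i}|U_{\alpha i}|^2\frac{w_i}{v_\alpha},\qquad
a_2=a_3\sum_{\alpha,i}|U_{\alpha i}|^2\frac{v_\alpha}{w_i},\qquad
a_3=\frac{w_1w_2w_3}{v_ev_\mu v_\tau}.
\label{coef}
\end{equation}
Only one unknown phase appears in each cubic, and $U$ enters only through its
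moduli.

To remove that phase too, we use the classical Schur-Cohn
reduction~\cite{Cohn}. Define
\begin{equation}
q_0=1-|a_3|^2,\qquad q_1=a_1-a_3a_2^*,\qquad q_2=a_2-a_3a_1^* .
\end{equation}
For the converse statement we also need the equations
\begin{equation}
\sum_{\alpha,i}E_{\alpha i}
\Big(\frac{w_i}{v_\alpha}-z_k\,a_3\frac{v_\alpha}{w_i}\Big)=0
\qquad\text{for }(k,l)=(1,3)\text{ and }(2,3),
\label{lin}
\end{equation}
where $E$ is a real matrix with vanishing row and column sums. These are four
real linear equations in four unknowns. Their determinant, $\Delta$, depends
only on $V$, $W$, $z_1$ and $z_2$.

\medskip\noindent{\bf Theorem 2.} {\it Let $V$ and $W$ have no zero element.

(a) If Eq.~(\ref{corr}) holds, then for every $k\ne l$ the phase
$z=\Psi_{kk}/\Psi_{ll}$ satisfies Eq.~(\ref{cubic}) and
\begin{equation}
(q_0q_1-q_2q_1^*)\,z=q_0^2-|q_2|^2 .
\label{phase}
\end{equation}
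In particular, the observables obey the sum rule
\begin{equation}
\big|q_0q_1-q_2q_1^*\big|^2=\big(q_0^2-|q_2|^2\big)^2 .
\label{rule}
\end{equation}

(b) If $q_0\neq0$, $|q_2|\neq|q_0|$ and Eq.~(\ref{rule}) holds, then $P_{kl}$
has exactly one distinct root on the unit circle, given by Eq.~(\ref{phase}).

(c) If $z_1$ and $z_2$ are roots of $P_{13}$ and $P_{23}$ on the unit circle
and $\Delta\neq0$, then $U$ has the same three angles and the same
$\cos\delta$ as $V^\dagger\Psi W$. The determinant $\Delta$ vanishes only on a
set of $(V,W,\Psi)$ of measure zero.}

\medskip\noindent{\it Proof.} Write $P=P_{kl}$. For $|z|=1$, direct expansion
gives
\begin{align}
Q&\equiv P+a_3z^3P^*=q_0-q_1z+q_2z^2,\\
L&\equiv q_0Q-q_2z^2Q^*=q_0^2-|q_2|^2-(q_0q_1-q_2q_1^*)\,z .
\end{align}
By Theorem 1, Eq.~(\ref{corr}) implies $P=0$. Hence $Q=L=0$, which proves (a).

In case (b), Eq.~(\ref{phase}) has a unique solution, and it has $|z|=1$. There
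$L=0$ gives $|q_0||Q|=|q_2||Q|$, so $Q=0$. This gives $|P|=|a_3||P|$, so $P=0$.
Any root on the unit circle must solve Eq.~(\ref{phase}), so there is no other.

For (c), put $U^0=V^\dagger\Psi W$. It satisfies the same two cubic equations
as $U$. Subtracting them shows that
$E_{\alpha i}=|U_{\alpha i}|^2-|U^0_{\alpha i}|^2$ solves Eq.~(\ref{lin}). Hence
$E=0$, and the moduli fix the angles and $\cos\delta$.

The function $\Delta$ is real analytic. Its domain is connected, because the
vanishing of a matrix element has real codimension two. It therefore suffices
to find one point with $\Delta\ne0$. Take $z_1=z_2=1$ and
\begin{equation}
V=\frac13\begin{pmatrix}1&2&2\\2&1&-2\\2&-2&1\end{pmatrix},\qquad
W=\frac1{\sqrt3}\begin{pmatrix}\xi&\xi^2&1\\ \xi^2&\xi&1\\1&1&1\end{pmatrix},
\qquad \xi=e^{2\pi i/3}.
\end{equation}
Put $y_\alpha=\xi E_{\alpha1}+\xi^2E_{\alpha2}+E_{\alpha3}$, so that
$y_\mu=-y_e-y_\tau$. The pair $(1,3)$ has $v=(\frac12,-1,2)$ and $a_3=-1$. The
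pair $(2,3)$ has $v=(1,-\frac12,-2)$ and $a_3=1$. Equation~(\ref{lin}) becomes
\begin{equation}
2y_e+y_\tau+y_e^*+2y_\tau^*=0,\qquad 2y_e^*+y_\tau^*-y_e+y_\tau=0 .
\end{equation}
The real parts give ${\rm Re}(y_e+y_\tau)={\rm Re}(y_e+2y_\tau)=0$, and the
imaginary parts give ${\rm Im}(y_e-y_\tau)={\rm Im}\,y_e=0$. Thus all
$y_\alpha$ vanish. Since the rows of $E$ are real and sum to zero, $E=0$.
\hfill$\square$

\medskip
Each $|U_{\alpha i}|^2$ is at most linear in $\cos\delta$, and $q_0$ does not
depend on $U$. Equation~(\ref{rule}) is therefore a polynomial equation of
degree at most four in $\cos\delta$. Written for the pairs $(1,3)$ and $(2,3)$,
it supplies the two relations expected from parameter counting. The sign of
$\sin\delta$, and the degenerate cases left out of (b) and (c), are decided by
Theorem 1.

\subsection{The relations for a matrix with a zero}

Equation~(\ref{corr}) keeps its form under $(U,V,W)\to(U^\dagger,W,V)$ and under
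relabelings of $k$, $\alpha$ and $i$. If $V$ or $W$ has a zero, we may thus
assume $W_{13}=0$. Up to rephasing,
$W=R_{23}(\theta^\nu_{23})R_{12}(\theta^\nu_{12})$, where $R_{ij}$ are the real
rotations of the standard parametrization. This class contains the bimaximal
and tribimaximal patterns. Write $s=\sin\theta_{23}^\nu$ and
$c=\cos\theta^\nu_{23}$, and for real $\psi$ define
\begin{equation}
u_\alpha=s\,e^{i\psi}V_{2\alpha}^*+c\,V_{3\alpha}^* .
\end{equation}

\medskip\noindent{\bf Theorem 3.} {\it Let $W_{13}=0$ and let $V$ be any
unitary matrix. Equation~(\ref{corr}) has a solution if and only if, for some
$\psi$,
\begin{gather}
s_{13}=|u_e|,\qquad c_{13}c_{23}=|u_\tau|,\label{atm}\\
\cos2\theta_{12}^\nu=\cos2\theta_{12}\cos2\vartheta
+\sin2\theta_{12}\sin2\vartheta\,\cos(\delta-\chi).\label{sol}
\end{gather}
Here $0\le\vartheta\le90^\circ$ and
\begin{equation}
\cos\vartheta=\frac{|V_{1e}|}{c_{13}},\qquad
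\chi=\arg\Big(c_{23}^2+\frac{V_{1\tau}u_\tau}{V_{1e}u_e}\Big).
\label{chi}
\end{equation}
If $\sin2\vartheta=0$, the term containing $\chi$ is absent.}

\medskip\noindent{\it Proof.} We may take $D'_{33}=1$ by moving an overall
phase into $D$. With $z_2=e^{i\psi}$, the third column of Eq.~(\ref{corr})
reads $D_{\alpha\alpha}U_{\alpha3}=u_\alpha$. Since $u$ is a unit vector, a
unitary $D$ with this property exists exactly when Eq.~(\ref{atm}) holds, and
it is then unique.

For this $D$, the matrix $W'=VDU$ has third column $(0,se^{i\psi},c)^T$. A
unitary matrix with a vanishing 1-3 element is fixed up to rephasing by its 2-3
and 1-2 angles. The only remaining condition is therefore
$|W'_{11}|^2-|W'_{12}|^2=\cos2\theta^\nu_{12}$.

The standard parametrization can be written as
$U=\Gamma^\dagger R_{23}R_{13}\Gamma R_{12}$ with
$\Gamma={\rm diag}(e^{i\delta},1,1)$. Let $b$ be the first row of
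$VD\Gamma^\dagger$. Since $W'_{13}=0$, we have $bR_{23}R_{13}=(X,Y,0)$ with
$|X|^2+|Y|^2=1$. Inverting the rotations,
\begin{equation}
b_e=c_{13}X,\qquad b_\tau=-c_{23}s_{13}X-s_{23}Y .
\label{bXY}
\end{equation}
Hence $|X|=\cos\vartheta$ and $|Y|=\sin\vartheta$. We also have
$V_{1e}u_e=b_es_{13}$ and $V_{1\tau}u_\tau=b_\tau c_{13}c_{23}$. For $XY\neq0$
it follows that
\begin{equation}
c_{23}^2+\frac{V_{1\tau}u_\tau}{V_{1e}u_e}
=-\frac{s_{23}c_{23}}{s_{13}}\,\frac YX,
\qquad\text{so}\qquad \frac YX=-\tan\vartheta\,e^{i\chi}.
\end{equation}
The first row of $W'$ is $(Xe^{i\delta},Y,0)R_{12}$. Therefore
\begin{equation}
|W'_{11}|^2-|W'_{12}|^2=(|X|^2-|Y|^2)\cos2\theta_{12}
-2\sin2\theta_{12}\,{\rm Re}\big(XY^*e^{i\delta}\big),
\end{equation}
which is the right-hand side of Eq.~(\ref{sol}). \hfill$\square$

\medskip
As a check, let $V_{1\tau}=0$. Then $\chi=0$, and Eq.~(\ref{bXY}) gives
$\tan\vartheta=s_{13}\cot\theta_{23}$. Equation~(\ref{sol}) reduces to
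$\tan\theta_{12}^\nu=|U_{\tau1}/U_{\tau2}|$, which is the sum rule of
Refs.~\cite{MPRS,Petcov,Ballett,AHS}. A 1-3 rotation of any size in $V$ thus has
only two effects on that rule: it changes $\vartheta$, and it shifts $\delta$
by $\chi$.

Theorems 1 and 3 together cover every pair of unitary matrices $V$ and $W$.

\section{\label{sec:scen}CORRELATIONS IN FOUR SCENARIOS AND THE RESULTING PMNS
PARAMETRIZATIONS}

We now set $V=V_{\rm CKM}$ and consider four classes of patterns:
\begin{enumerate}
\item Scenario A: $\theta^\nu_{13}=0$.
\item Scenario B: $\theta^\nu_{13}=0$ and $\theta^\nu_{23}=45^\circ$.
\item Scenario C: $\theta^\nu_{12}=45^\circ$.
\item Scenario D: no element of $W$ vanishes.
\end{enumerate}

\subsection{Scenario A}

We replace $\psi$ by $\omega=\arg(-e^{i\psi}V_{cd}^*V_{td})$. The definition of
$\beta_q$ gives $\arg(e^{i\psi}V_{cb}^*V_{tb})=\omega+\beta_q$, so that
\begin{equation}
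u_e=\frac{V_{td}^*}{|V_{td}|}\big(c|V_{td}|-s|V_{cd}|e^{i\omega}\big),\qquad
u_\tau=\frac{V_{tb}^*}{|V_{tb}|}
\big(c|V_{tb}|+s|V_{cb}|e^{i(\omega+\beta_q)}\big).
\label{uCKM}
\end{equation}
For $sc\neq0$, Eq.~(\ref{atm}) states that $\cos\omega=x$ and
$\cos(\omega+\beta_q)=y$, where
\begin{equation}
x=\frac{s^2|V_{cd}|^2+c^2|V_{td}|^2-s_{13}^2}{2sc\,|V_{cd}V_{td}|},\qquad
y=\frac{c_{13}^2c_{23}^2-s^2|V_{cb}|^2-c^2|V_{tb}|^2}{2sc\,|V_{cb}V_{tb}|}.
\end{equation}
These equations fix $\sin\omega=(x\cos\beta_q-y)/\sin\beta_q$. They are solvable
exactly on the ellipse
\begin{equation}
x^2+y^2-2xy\cos\beta_q=\sin^2\beta_q .
\label{ellipse}
\end{equation}
By Eq.~(\ref{uCKM}) and the definition of $\alpha_q$, the shift of the Dirac
phase is
\begin{equation}
\chi=\arg\left[c_{23}^2+\frac{|V_{ub}|}{|V_{ud}|}\,e^{i\alpha_q}\,
\frac{c|V_{tb}|+s|V_{cb}|e^{i(\omega+\beta_q)}}
{s|V_{cd}|e^{i\omega}-c|V_{td}|}\right].
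\label{chiCKM}
\end{equation}

Some comments follow.
\begin{enumerate}
\item Equations~(\ref{ellipse}) and (\ref{sol}) contain no unknown phase, and
together they are necessary and sufficient. The first is the implicit form of
the correlation studied in Ref.~\cite{LS}.
\item Some pattern with $W_{13}=0$ reproduces $U$ if and only if
$\sum_\alpha V_{1\alpha}D_{\alpha\alpha}U_{\alpha3}=0$ for some $D$. This means
that $|V_{ud}U_{e3}|$, $|V_{us}U_{\mu3}|$ and $|V_{ub}U_{\tau3}|$ close into a
triangle. With $\varepsilon=\arctan|V_{ub}/V_{us}|=0.96^\circ$, the condition is
\begin{equation}
|\sin(\theta_{23}-\varepsilon)|\le\frac{\tan\theta_{13}}{\tan\theta_C}
\le\sin(\theta_{23}+\varepsilon).
\label{triangle}
\end{equation}
This is the sharp form of the reactor relation. For $\varepsilon=0$ it reduces
to the relation in Ref.~\cite{AHS}.
\item For $s_{13}^2\le0.02405$, Eq.~(\ref{triangle}) gives
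$\theta_{23}<43.8^\circ$. A maximal or second-octant $\theta_{23}$ would thus
exclude all these patterns at once.
\end{enumerate}

\subsection{Scenario B}

For $s=c=1/\sqrt2$, Eq.~(\ref{uCKM}) gives the exact parametrization
\begin{align}
s_{13}^2&=\tfrac12(1-|V_{ud}|^2)-|V_{cd}V_{td}|\cos\omega
=0.02536-0.00194\cos\omega,\label{B13}\\
c_{13}^2c_{23}^2&=\tfrac12(1-|V_{ub}|^2)+|V_{cb}V_{tb}|\cos(\omega+\beta_q)
=0.49999+0.04184\cos(\omega+\beta_q).\label{B23}
\end{align}
Let $R_u=|\bar\rho+i\bar\eta|$ and $R_t=|1-\bar\rho-i\bar\eta|$. Expanding these
equations and Eqs.~(\ref{sol}) and (\ref{chiCKM}), for
$0<\theta_{12}^\nu<90^\circ$, we find
\begin{align}
s_{13}&=\frac{\lambda}{\sqrt2}\big(1-A\lambda^2R_t\cos\omega\big)
+\mathcal O(\lambda^5),\\
\theta_{23}&=\frac\pi4-\frac{\lambda^2}{4}-A\lambda^2\cos(\omega+\beta_q)
+\mathcal O(\lambda^4),\\
\theta_{12}&=\theta_{12}^\nu+\frac{\lambda}{\sqrt2}\cos\delta
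-\frac{\lambda^2}{2}\cot2\theta^\nu_{12}\sin^2\delta+\mathcal O(\lambda^3),\\
\chi&=2A\lambda^2R_u\sin(\alpha_q-\omega)+\mathcal O(\lambda^4).
\end{align}

\begin{enumerate}
\item The reactor relation is the leading term of $s_{13}$. The second QLC
relation appears at $\omega=-\beta_q$, corrected by $\lambda^2/4$. The SC holds
to first order for $\theta_{12}^\nu=45^\circ$ and $\delta=180^\circ$.
\item The bound $s_{13}^2\le0.02405$ requires $|\omega|<48^\circ$, and then
$0.44<s_{23}^2<0.48$. At $\omega=0$ we have $s_{13}^2=0.02342$ and
$s_{23}^2=0.449$, each about $2\sigma$ from the NO best fit. This scenario is
under tension, but its angles can lie within the $3\sigma$ ranges.
\item At $\omega=0$ we find $\vartheta=9.62^\circ$ and $\chi=1.9^\circ$. The
resulting values of $\delta$ are listed in Table~\ref{tab:delta}. Because of
quark CP violation, the two solutions are not CP conjugates. The shift $\chi$
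is as large as the uncertainty of about $2^\circ$ that comes from
$\theta_{12}$.
\end{enumerate}

\begin{table}[h]
\caption{\label{tab:delta}Solutions of Eq.~(\ref{sol}) in Scenario B for
$\omega=0$ and $s_{12}^2=0.3038$.}
\begin{ruledtabular}
\begin{tabular}{cccc}
Pattern & $\cos2\theta_{12}^\nu$ & $\cos(\delta-\chi)$ & $\delta$\\
\hline
Hexagonal & $1/2$ & $0.427$ & $67^\circ,\ 297^\circ$\\
Golden ratio & $1/\sqrt5$ & $0.253$ & $77^\circ,\ 287^\circ$\\
Tribimaximal & $1/3$ & $-0.122$ & $99^\circ,\ 265^\circ$\\
Bimaximal & $0$ & $-1.22$ & none\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Scenario C}

For the bimaximal pattern, Eq.~(\ref{sol}) requires
$\cos(2\theta_{12}+2\vartheta)\le0$, so $\theta_{12}+\vartheta\ge45^\circ$. By
Eqs.~(\ref{chi}) and (\ref{B13}), $\vartheta$ is largest at $\omega=0$. We
obtain
\begin{equation}
\theta_{12}\ge45^\circ-\arctan\frac{|V_{cd}|+|V_{td}|}{\sqrt2\,|V_{ud}|}
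=35.4^\circ,
\label{BM}
\end{equation}
with equality at $\omega=0$ and $\delta=180^\circ+\chi$. A value near
$35^\circ$ is known from Refs.~\cite{MS,Xing}, and Eq.~(\ref{BM}) is the exact
minimum over both phases. It corresponds to $s_{12}^2\ge0.335$.

One might hope to lower this bound by adding a 1-3 rotation to the pattern. Let
$W$ be arbitrary. If Eq.~(\ref{corr}) holds, the first row of $VDU$ annihilates
a unit vector $n=(n_1,n_2,0)^T$ with $|n_1|=\sin\theta_{12}^\nu$ and
$|n_2|=\cos\theta_{12}^\nu$. Hence
\begin{equation}
|V_{ud}||(Un)_e|\le|V_{us}||(Un)_\mu|+|V_{ub}||(Un)_\tau| .
\end{equation}
The triangle inequality gives
$|(Un)_e|\ge c_{13}|\sin(\theta_{12}^\nu-\theta_{12})|$, and the Cauchy-Schwarz
inequality gives $|(Un)_\alpha|^2\le1-|U_{\alpha3}|^2$. Every pattern therefore
obeys
\begin{equation}
|V_{ud}|\,c_{13}\,|\sin(\theta_{12}^\nu-\theta_{12})|\le
|V_{us}|\sqrt{1-c_{13}^2s_{23}^2}+|V_{ub}|\sqrt{1-c_{13}^2c_{23}^2}.
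\label{general}
\end{equation}

\begin{enumerate}
\item Take $\theta^\nu_{12}=45^\circ$, and let the three lepton angles vary
independently over their $3\sigma$ ranges. The left-hand side of
Eq.~(\ref{general}) is at least $0.175$. The right-hand side is at most
$0.1698+0.0038<0.174$. A maximal solar angle in $W$ thus conflicts with the
data for every choice of $\theta_{13}^\nu$, $\theta_{23}^\nu$ and the phases.
\item At the best fit, Eq.~(\ref{general}) gives
$|\theta_{12}^\nu-\theta_{12}|<10.0^\circ$. The full shift by $\theta_C$ assumed
in the first QLC relation is not available in Eq.~(\ref{corr}).
\end{enumerate}

\subsection{Scenario D}

The tension in the preceding scenarios motivates patterns without zeros, to
which Theorems 1 and 2 apply. This class contains simple viable examples. Take
\begin{equation}
W=\frac1{3\sqrt6}\begin{pmatrix}
4\sqrt2&3\sqrt2&2\\
-2\sqrt2+\sqrt3\,i&3\sqrt2&-1-2\sqrt6\,i\\
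-2\sqrt2-\sqrt3\,i&3\sqrt2&-1+2\sqrt6\,i
\end{pmatrix},\qquad
\Psi={\rm diag}(e^{i\phi},-1,1).
\label{Wex}
\end{equation}
This $W$ belongs to the trimaximal family with $\mu$-$\tau$ reflection symmetry
of Harrison and Scott~\cite{HS}, with the sine of the free angle set to $1/3$.
It has $\theta_{13}^\nu=15.8^\circ$, which the CKM factor reduces, a mechanism
considered in Ref.~\cite{RZ}. With $V$ in the standard phase convention, the
PMNS matrix is, to all orders in $\lambda$,
\begin{align}
3\sqrt6\,U_{\alpha1}&=4\sqrt2\,e^{i\phi}V_{1\alpha}^*
+(2\sqrt2-\sqrt3\,i)V_{2\alpha}^*-(2\sqrt2+\sqrt3\,i)V_{3\alpha}^*,\nonumber\\
\sqrt3\,U_{\alpha2}&=e^{i\phi}V_{1\alpha}^*-V_{2\alpha}^*+V_{3\alpha}^*,
\label{Uex}\\
3\sqrt6\,U_{\alpha3}&=2e^{i\phi}V_{1\alpha}^*
+(1+2\sqrt6\,i)V_{2\alpha}^*-(1-2\sqrt6\,i)V_{3\alpha}^*.\nonumber
\end{align}
The first terms of the expansion are
\begin{align}
c_{13}^2s_{12}^2&=\tfrac13(1+2\lambda\cos\phi)+\mathcal O(\lambda^3),\nonumber\\
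s_{13}^2&=\tfrac1{54}\big[4-4\lambda(\cos\phi+2\sqrt6\sin\phi)+21\lambda^2\big]
+\mathcal O(\lambda^3),\label{expD}\\
c_{13}^2c_{23}^2&=\tfrac1{54}(25+46A\lambda^2)+\mathcal O(\lambda^3).\nonumber
\end{align}

To evaluate Eq.~(\ref{Uex}) we use $V_{ub}=0.00152-0.00344\,i$,
$V_{cd}=-0.22503-0.00014\,i$ and $V_{td}=0.00795-0.00335\,i$. The elements
$V_{ud}$, $V_{cb}$ and $V_{tb}$ are positive. At $\phi=105^\circ$,
\begin{align}
\sqrt3\,U_{e2}&=-0.01919+0.94432\,i, & U_{e3}&=-0.10266+0.11098\,i,\nonumber\\
\sqrt3\,U_{\tau2}&=0.95352+0.00058\,i, & U_{\tau3}&=-0.13128+0.69415\,i .
\end{align}
The moduli give the angles and $\cos\delta=-0.587$. The Jarlskog invariant is
$J=-{\rm Im}(U_{e2}U_{\tau3}U_{e3}^*U_{\tau2}^*)=-0.0275$. Hence
\begin{equation}
s_{12}^2=0.3043,\qquad s_{13}^2=0.02286,\qquad s_{23}^2=0.489,\qquad
\delta=234^\circ .
\end{equation}

\begin{enumerate}
\item All four values lie in the $1\sigma$ intervals for normal ordering. Like
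the parametrizations of Ref.~\cite{ZM}, Eq.~(\ref{Uex}) contains only
Wolfenstein parameters and one phase.
\item We chose the pattern and the sign in $\Psi$ with knowledge of the data.
The agreement shows that this scenario is viable, but it is not evidence for
this particular $W$.
\item The example provides a check of Theorem 2. For $(k,l)=(2,3)$,
Eq.~(\ref{coef}) gives $a_1=-1.591+0.489\,i$, $a_2=0.579-0.525\,i$ and
$a_3=0.012+0.037\,i$. Equation~(\ref{phase}) becomes $-0.448\,z=0.448$. The sum
rule holds, and the input $z_2=-1$ is recovered from the moduli of $U$.
\item The truncated formula in Eq.~(\ref{expD}) gives $s_{13}^2=0.0192$. It
misses the exact value by about six times the experimental error, so an
expansion to second order cannot test this pattern.
\end{enumerate}

\section{\label{sec:disc}DISCUSSIONS AND CONCLUSIONS}

Two points about the scope of these results need discussion. The first is the
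role of the quark mixing matrix. Theorems 1--3 use no hierarchy in $V$, so they
apply to any model that specifies the two lepton diagonalization matrices up to
phases. The reversed product $W\Psi V^\dagger$ is covered by the substitution
$(V,W)\to(W^\dagger,V^\dagger)$. The exclusions in Sec.~\ref{sec:scen}, on the
other hand, assume Eq.~(\ref{corr}) with $V=V_{\rm CKM}$. They do not rule out
the bimaximal pattern with other corrections.

The second point is the energy scale. The relations hold at the scale where
Eq.~(\ref{corr}) is imposed. Our comparisons neglect renormalization-group
running and the CKM uncertainties, and they use one-parameter intervals rather
than a joint likelihood. In a model with sizable running, the running matrices
must be inserted in the same formulas.

In summary, we have replaced the angle relations of Ref.~\cite{ZM} by necessary
and sufficient conditions for the correlation between the mixing matrices,
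valid for every pattern and to all orders in the Wolfenstein parameters. For
matrices without zeros, the unknown phases separate into the cubic equations
(\ref{cubic}), and their elimination gives the sum rules (\ref{rule}). The
oscillation parameters then determine $\Psi$ up to at most a threefold
ambiguity. For each solution they also determine $D'$ up to an overall phase,
so a model that specifies the Majorana phases of $W$ predicts those of the PMNS
matrix. The nearest experimental test concerns the octant of $\theta_{23}$. If
$\theta_{23}\ge45^\circ$, a CKM correction can succeed only for a pattern that
already has a nonzero 1-3 angle.

\begin{thebibliography}{99}

\bibitem{Wolf} L.~Wolfenstein, Phys. Rev. Lett. {\bf 51}, 1945 (1983).

\bibitem{ZM} X.~Zhang and B.-Q.~Ma, ``Correlating lepton mixing angles and
mixing matrix with Wolfenstein parameters,'' Phys. Rev. D {\bf 86}, 093002
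(2012).

\bibitem{Raidal} M.~Raidal, Phys. Rev. Lett. {\bf 93}, 161801 (2004).

\bibitem{MS} H.~Minakata and A.~Yu.~Smirnov, Phys. Rev. D {\bf 70}, 073009
(2004) [hep-ph/0405088].

\bibitem{SC} Y.-j.~Zheng and B.-Q.~Ma, Eur. Phys. J. Plus {\bf 127}, 7 (2012);
X.~Zhang and B.-Q.~Ma, Phys. Lett. B {\bf 710}, 630 (2012).

\bibitem{Xing} Z.-z.~Xing, Phys. Lett. B {\bf 618}, 141 (2005)
[hep-ph/0503200].

\bibitem{AK} S.~Antusch and S.~F.~King, Phys. Lett. B {\bf 631}, 42 (2005)
[hep-ph/0508044].

\bibitem{HPR} K.~A.~Hochmuth, S.~T.~Petcov and W.~Rodejohann, Phys. Lett. B
{\bf 654}, 177 (2007) [arXiv:0706.2975].

\bibitem{RZ} W.~Rodejohann and H.~Zhang, arXiv:1402.2226.

\bibitem{LS} P.~O.~Ludl and A.~Yu.~Smirnov, Phys. Rev. D {\bf 92}, 073010
(2015) [arXiv:1507.03494].

\bibitem{MPRS} D.~Marzocca, S.~T.~Petcov, A.~Romanino and M.~C.~Sevilla, JHEP
{\bf 05}, 073 (2013) [arXiv:1302.0423].

\bibitem{Petcov} S.~T.~Petcov, Nucl. Phys. B {\bf 892}, 400 (2015)
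[arXiv:1405.6006].

\bibitem{Ballett} P.~Ballett, S.~F.~King, C.~Luhn, S.~Pascoli and
M.~A.~Schmidt, JHEP {\bf 12}, 122 (2014) [arXiv:1410.7573].

\bibitem{AHS} S.~Antusch, K.~Hinze and S.~Saad, arXiv:2205.11531.

\bibitem{GPT} I.~Girardi, S.~T.~Petcov and A.~V.~Titov, Eur. Phys. J. C
{\bf 75}, 345 (2015) [arXiv:1504.00658].

\bibitem{GPST} I.~Girardi, S.~T.~Petcov, A.~J.~Stuart and A.~V.~Titov, Nucl.
Phys. B {\bf 902}, 1 (2016) [arXiv:1509.02502].

\bibitem{DERS} L.~A.~Delgadillo, L.~L.~Everett, R.~Ramos and A.~J.~Stuart,
arXiv:1801.06377.

\bibitem{DGT} P.~B.~Denton, J.~Gehrlein and H.~Truelson, arXiv:2606.05291.

\bibitem{GMM} A.~Giarnetti, S.~Marciano and D.~Meloni, arXiv:2603.29876.

\bibitem{Yang} M.~J.~S.~Yang, arXiv:2603.08071.

\bibitem{SK2} G.~Sharma and G.~Katoch, arXiv:2608.19691.

\bibitem{SK1} G.~Sharma and G.~Katoch, arXiv:2608.18812.

\bibitem{NuFIT} I.~Esteban, M.~C.~Gonzalez-Garcia, M.~Maltoni,
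I.~Martinez-Soler, J.~P.~Pinheiro and T.~Schwetz, arXiv:2612.27390.

\bibitem{JUNO} JUNO Collaboration, arXiv:2609.37895.

\bibitem{Cohn} A.~Cohn, Math. Z. {\bf 14}, 110 (1922).

\bibitem{HS} P.~F.~Harrison and W.~G.~Scott, Phys. Lett. B {\bf 535}, 163
(2002).

\end{thebibliography}
\end{document}
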